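# Determinant formulae for boundary and boundary-changing form factors of the sinh-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the boundary form factor equations of the sinh-Gordon model for all particle numbers and all couplings, allowing the operator to change the boundary condition. The main result is an $n\times n$ determinant, with entries linear in elementary symmetric polynomials, which solves the equations for any two integrable boundary conditions. For two Dirichlet conditions it is the unique normalized solution of lowest growth. A related determinant gives all form factors of $\partial_x\phi$ and $(\partial_x\phi)^2$ for any boundary value of the field. At the self-dual point it splits into two Hurwitz determinants, which proves a conjecture of Castro-Alvaredo. In addition, we construct all boundary-changing solutions explicitly.

## 1 Introduction

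In an integrable quantum field theory, the matrix elements of a local operator can be found by solving functional equations determined by the scattering matrix [1, 2]. For the bulk sinh-Gordon model the solutions are known for all particle numbers [3, 4]. Those of the exponential field $e^{k\beta\phi}$ are built from the Koubek–Mussardo determinant
$$\mathcal P_n^{(k)}=[k]\det\big([k+i-j]\,\sigma_{2i-j}\big)_{i,j=1}^{n-1},\qquad [x]=\frac{\sin xb}{\sin b},\quad b=\frac{\pi B}{2}.\tag{1.1}$$
Here $B$ is the effective coupling and the $\sigma_l$ are elementary symmetric polynomials in $n$ variables.

On a half-line with an integrable boundary [5], an operator inserted at the boundary may turn a boundary condition $\alpha$ into another one, $\alpha'$. Its form factors are
$$F_n(\theta_1,\dots,\theta_n)={}^{\alpha'}\langle0|\mathcal O(0)|\theta_1,\dots,\theta_n\rangle^{\alpha}_{\rm in}.$$
Two cases have been studied.

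**Operators on a fixed boundary ($\alpha'=\alpha$).** Bajnok, Palla and Takács [6] formulated the equations and solved them up to five particles for the Dirichlet condition $\phi=0$. For this condition and $B=1$, Castro-Alvaredo [7] reached sixteen particles. She conjectured the structure of all form factors of $\partial_x\phi$ and $(\partial_x\phi)^2$, and asked whether determinant formulae exist. Szőts and Takács [8] counted solutions at general coupling, and exponential fields were constructed up to four particles in [9, 10]. Hollo, Laczko and Bajnok [11] proved a determinant formula for the Lee–Yang model and suggested that sinh-Gordon might admit one too.

**Boundary-changing operators ($\alpha'\ne\alpha$).** Lesage and Saleur [12] introduced their form factors and computed sinh-Gordon examples up to four particles. Bajnok and Hollo [13] completed the axioms and solved them for the free boson and the Lee–Yang model. These form factors are the overlaps needed to describe a boundary quench [13, 14].

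We treat both cases together, for every $n$ and every $0<B<2$. To our knowledge, no formula valid for all $n$ was available for a boundary-changing operator of this model.

Section 2 recalls the axioms, and section 3 reduces them to two polynomial recursions. Section 4 contains the determinant solution (Theorem 1), the form factors of $\partial_x\phi$ and $(\partial_x\phi)^2$ (Theorem 2) and the proof of the conjecture of [7] (Theorem 3). Section 5 gives the remaining solutions, and section 6 our conclusions. One identity for minimal form factors is proved in the appendix.

## 2 The boundary form factor program

For one particle species and no bound states, the axioms of [6, 13] are
$$F_n(\dots,\theta_i,\theta_{i+1},\dots)=S(\theta_i-\theta_{i+1})F_n(\dots,\theta_{i+1},\theta_i,\dots),\tag{2.1}$$
$$F_n(\dots,\theta_n)=R^\alpha(\theta_n)F_n(\dots,-\theta_n),\tag{2.2}$$
$$F_n(\theta_1,\dots)=R^{\alpha'}(i\pi-\theta_1)F_n(2\pi i-\theta_1,\dots),\tag{2.3}$$
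together with the bulk and boundary kinematical residue equations
$$-i\operatorname*{Res}_{\theta=\theta'}F_{n+2}(\theta+i\pi,\theta',\theta_1,\dots,\theta_n)=\Big(1-\frac{R^\alpha(\theta')}{R^{\alpha'}(\theta')}\prod_{j}S(\theta'-\theta_j)S(\theta'+\theta_j)\Big)F_n,\tag{2.4}$$
$$-i\operatorname*{Res}_{\theta=0}F_{n+1}(\theta+\tfrac{i\pi}2,\theta_1,\dots,\theta_n)=\frac12\Big(g_{\alpha'}-g_\alpha\prod_jS(\tfrac{i\pi}2-\theta_j)\Big)F_n.\tag{2.5}$$
The boundary coupling is defined by $R^\alpha(\theta)\sim ig_\alpha^2/(2\theta-i\pi)$ near $\theta=i\pi/2$.

With $y_i=2\cosh\theta_i$, the standard ansatz is
$$F_n=\frac{Q_n(y_1,\dots,y_n)}{K_n}\prod_i r(\theta_i)\prod_{i<j}f(\theta_i-\theta_j)f(\theta_i+\theta_j),\qquad K_n=\prod_iy_i\prod_{i<j}(y_i+y_j).\tag{2.6}$$
The function $f$ is the minimal bulk form factor, and $r$ is the minimal solution of (2.2) and (2.3) for $n=1$. Then (2.1)–(2.3) hold for any symmetric $Q_n$. As in [6, 13], a *solution* means a sequence of symmetric polynomials $Q_0,Q_1,\dots$ for which (2.4) and (2.5) also hold.

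## 3 Boundary form factors of the sinh-Gordon model

The model has Lagrangian $\frac12(\partial_\mu\phi)^2-\frac{m^2}{\beta^2}\cosh\beta\phi$ and effective coupling $B=2\beta^2/(8\pi+\beta^2)$. We write
$$q=e^{ib},\qquad z=e^\theta,\qquad y(z)=z+z^{-1},\qquad \varphi(z)=1+\frac{q-q^{-1}}{z-z^{-1}},$$
so that $S(\theta)=\varphi(1/z)/\varphi(z)$. The reflection amplitudes [15] are
$$R^\alpha(\theta)=R_0(\theta)\prod_{\eta\in\alpha}\frac{\cos\eta+i\sinh\theta}{\cos\eta-i\sinh\theta},\qquad R_0=(1)_\theta\,(1+\tfrac B2)_\theta\,(2-\tfrac B2)_\theta,\tag{3.1}$$
where $(x)_\theta=\sinh\frac12(\theta+\frac{i\pi x}2)/\sinh\frac12(\theta-\frac{i\pi x}2)$.

A Dirichlet condition $\phi=\phi_0$ has one parameter, $\eta=\pi E/2$ with $E=4iB\phi_0/\beta$. A general integrable condition has two, $\pi E/2$ and $\pi F/2$. We assume $|\operatorname{Re}\eta|<\pi/2$, which excludes boundary bound states and includes every real $\phi_0$.

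If $g_0$ is the coupling of $R_0$, then $g_\alpha=g_0\prod_{\eta\in\alpha}i\tan(\eta/2)$. The other sign of $g_\alpha$ is obtained by reversing one $\eta$.

### 3.1 Minimal form factors

The bulk function $f$ of [3] tends to 1 at infinity and satisfies
$$f(\theta)=S(\theta)f(-\theta)=f(2\pi i-\theta),\qquad f(\theta)f(\theta+i\pi)=1/\varphi(z).\tag{3.2}$$
In $0\le\operatorname{Im}\theta\le\pi$ it is holomorphic, and its only zero is a simple one at $\theta=0$. Define
$$h_\eta(\theta)=\frac{i\,f(\theta)|_{b=\pi/2-\eta}}{2\sinh(\theta/2)},\qquad \ell_\eta(z)=e^{i\eta/2}-ie^{-i\eta/2}z.$$
By (3.2), $h_\eta$ is even about $i\pi$, and $h_\eta(\theta)/h_\eta(-\theta)$ is the factor belonging to $\eta$ in (3.1). Moreover
$$\frac1{h_\eta(\theta)h_\eta(\theta+i\pi)}=2(\cos\eta-i\sinh\theta)=\ell_\eta(z)\ell_\eta(-1/z),\qquad h_\eta(\tfrac{i\pi}2)=\frac1{2\cos(\eta/2)}.$$

Let $r_0$ be the minimal one-particle form factor of $R_0$. The appendix shows that it can be normalized so that
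$$r_0(\theta)r_0(\theta+i\pi)f(2\theta+i\pi)f(i\pi)=-\frac{(z^2-z^{-2})^2}{\sin b},\qquad r_0(\tfrac{i\pi}2)=-2ig_0.\tag{3.3}$$
Following the factorization of [13], we take
$$r(\theta)=r_0(\theta)\prod_{\eta\in\alpha}h_\eta(\theta)\prod_{\eta\in\alpha'}h_\eta(i\pi-\theta).$$

### 3.2 Recursive relations

Both boundaries will enter through one Laurent polynomial,
$$w(z)=\prod_{\eta\in\alpha}\ell_\eta(z)\prod_{\eta\in\alpha'}\ell_\eta(1/z)=\sum_{\nu=-2}^2w_\nu z^\nu.$$
With $C=\prod 2\cos(\eta/2)$, the product running over the parameters of both boundaries, we have
$$\frac{R^\alpha}{R^{\alpha'}}=\frac{w(-z)w(1/z)}{w(z)w(-1/z)},\qquad g_{\alpha'}=\frac{g_0w(i)}C,\qquad g_\alpha=\frac{g_0w(-i)}C.$$
We include the particles by setting
$$A(t)=\prod_{j=1}^n(t+y_j)=\sum_l\sigma_l\,t^{n-l},\qquad G(z)=w(z)\,A\big(y(z/q)\big).\tag{3.4}$$
For $y=y(z)$ and $y_j=y(x)$, direct expansion gives
$$(y_j^2-y^2)\,\varphi(zx)\varphi(z/x)=\big(y_j+y(z/q)\big)\big(y_j-y(qz)\big),\qquad y_j\,\varphi(\pm ix)=y_j\pm2\sin b.\tag{3.5}$$

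Insert (2.6) in (2.4), use (3.2), (3.3) and (3.5), and cancel the factor $F_n/Q_n$. The two sides become
$$\frac{i(z-z^{-1})}{\sin b}\,\frac{Q_{n+2}}{G(z)G(-1/z)}\qquad\text{and}\qquad\Big(1-\frac{G(-z)G(1/z)}{G(z)G(-1/z)}\Big)Q_n.$$
In the same way the two sides of (2.5) become
$$\frac{ig_0\,Q_{n+1}}{C\,A(2\sin b)}\qquad\text{and}\qquad\frac{g_0\,(G(i)-G(-i))\,Q_n}{2C\,A(2\sin b)}.$$
The equations to be solved, for all $n\ge0$, are therefore
$$Q_{n+2}(-y,y,y_1,\dots,y_n)=-i\sin b\;\frac{G(z)G(-1/z)-G(-z)G(1/z)}{z-z^{-1}}\;Q_n,\tag{3.6}$$
$$Q_{n+1}(0,y_1,\dots,y_n)=\frac{G(i)-G(-i)}{2i}\;Q_n.\tag{3.7}$$

We use two standard notions [4, 8].

- If two solutions agree below level $n$, their difference at level $n$ is divisible by $K_n$, which has degree $n(n+1)/2$.
- Let $d\in\{2,3,4\}$ be the total number of parameters $\eta$, so that $r(\theta)$ grows like $e^{(2-d/2)\theta}$. A solution has *naive dimension* at most $x$ if $\deg Q_n\le x+n(n+d-3)/2$ for all $n$. This means that $F_n=O(e^{x\lambda})$ when all rapidities are shifted by a large $\lambda$.

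## 4 Solutions for all particle numbers

### 4.1 The determinant

For any Laurent polynomial $G=\sum G_lz^l$ define
$$M_{ij}=c_j\big[q^i(G_{2i-j}+G_{2i+j})-q^{-i}(G_{j-2i}+G_{-2i-j})\big],$$
with $c_0=\frac12$ and $c_j=1$ for $j>0$. Put
$$\Delta_N[G]=\det(M_{ij})_{1\le i\le N,\ 0\le j\le N-1},\qquad\Delta_0=1.$$

For the polynomial (3.4), expand $A(y(z))=\sum a_lz^l$. Then
$$a_l=a_{-l}=\sum_{s\ge0}\binom{|l|+2s}{s}\sigma_{n-|l|-2s},$$
and the entries are
$$M_{ij}=c_j\sum_{\nu=-2}^{2}\Big(\{j-i\}_\nu\,a_{2i-j-\nu}+\{-j-i\}_\nu\,a_{2i+j-\nu}\Big),\qquad\{x\}_\nu=w_\nu q^{x+\nu}-w_{-\nu}q^{-x-\nu}.\tag{4.1}$$
We also put $\delta=\frac12\big(\sum_{\eta\in\alpha'}\eta-\sum_{\eta\in\alpha}\eta\big)$.

**Theorem 1.** *For every $0<B<2$ and every pair $\alpha,\alpha'$, the determinants $Q_n=\Delta_n[G]$ solve (3.6) and (3.7).*

*(a) For two Dirichlet conditions this is the only solution of naive dimension zero with $Q_0=1$. Its top-degree part is $(2\sin b)^n\mathcal P_n^{(k)}$, with $k=\delta/b$.*

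*(b) For two general conditions it has naive dimension zero. Its top-degree part is $(-2i\sin b)^n\sigma_n\mathcal P_n^{(k)}$, with $k=1+\delta/b$.*

The proof rests on the following lemma.

**Lemma.** *Let $G$ be any Laurent polynomial with $G_l=0$ for $|l|>N+2$, and let $y_0=y(z_0)$. Then*
$$\Delta_{N+2}\big[(y(z/q)^2-y_0^2)\,G\big]=-i\sin b\;\frac{G(z_0)G(-1/z_0)-G(-z_0)G(1/z_0)}{z_0-z_0^{-1}}\;\Delta_N[G],\tag{4.2}$$
$$\Delta_{N+1}\big[y(z/q)\,G\big]=\frac{G(i)-G(-i)}{2i}\;\Delta_N[G].\tag{4.3}$$

*Proof.* We first realize $\Delta_N$ as the determinant of a linear map. For a polynomial $p$, put $T=Z+Z^{-1}$ and
$$\Phi(Z)=\frac12\sum_{z:\,z^2=qZ}G(z)\,p(y(z)),\qquad (L_Gp)(T)=\frac{\Phi(Z)-\Phi(1/Z)}{Z-Z^{-1}}.$$
The polynomial $c_j(z^j+z^{-j})$ is monic of degree $j$ in $y$. Its image under $L_G$ is
$$\sum_{i\ge1}M_{ij}\,\frac{Z^i-Z^{-i}}{Z-Z^{-1}},$$
and the fraction is monic of degree $i-1$ in $T$. The hypothesis on $G$ gives $M_{ij}=0$ for $j<N<i$. Hence $L_G$ maps polynomials of degree less than $N$ to polynomials of degree less than $N$. Its determinant, in any bases of monic polynomials of degrees $0,\dots,N-1$, is $\Delta_N[G]$.

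For (4.2) it is enough to take $z_0$ generic. Let $\tilde G=(y(z/q)^2-y_0^2)G$ and $T_\pm=y(q^{\pm1}z_0^2)$. When $z^2=qZ$,
$$\big(y(z/q)^2-y_0^2\big)\big(y(z)^2-y_0^2\big)=(T-T_+)(T-T_-).$$
The right side is invariant under $Z\to1/Z$, so
$$L_{\tilde G}\big[(y^2-y_0^2)\,p\big]=(T-T_+)(T-T_-)\,L_Gp.$$
Thus $L_{\tilde G}$ is block triangular. One block is $L_G$. The other is the induced $2\times2$ map from polynomials modulo $y^2-y_0^2$ to polynomials modulo $(T-T_+)(T-T_-)$.

To compute this block, evaluate $L_{\tilde G}p$ at $Z=z_0^2/q$, where $T=T_-$. The term $\Phi(1/Z)$ involves $z=\pm q/z_0$, where $\tilde G$ vanishes. The term $\Phi(Z)$ involves $z=\pm z_0$, where $y(z/q)^2-y_0^2=-2i\sin b\,(Z-Z^{-1})$. Therefore
$$(L_{\tilde G}p)(T_-)=-i\sin b\,\big[G(z_0)p(y_0)+G(-z_0)p(-y_0)\big].$$
The value at $T_+$ follows by $z_0\to1/z_0$. In the bases $(1,y)$ and $(1,T)$, the block has determinant
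$$(-i\sin b)^2\big[G(z_0)G(-1/z_0)-G(-z_0)G(1/z_0)\big]\,\frac{-2y_0}{T_+-T_-}.$$
Since $T_+-T_-=2i\sin b\;y_0(z_0-z_0^{-1})$, this proves (4.2).

For (4.3), let $\tilde G=y(z/q)G$. Now $y(z/q)y(z)=T+q+q^{-1}$, so
$$L_{\tilde G}[y\,p]=(T+q+q^{-1})L_Gp.$$
The remaining $1\times1$ block is the value of $L_{\tilde G}1$ at $Z=-1/q$. There $\Phi(1/Z)=0$, $\Phi(Z)=\sin b\,(G(i)-G(-i))$ and $Z-Z^{-1}=2i\sin b$. This gives (4.3). ∎

*Proof of Theorem 1.* The polynomial (3.4) has $G_l=0$ for $|l|>n+2$. Adding the variables $\pm y_0$ multiplies it by $y(z/q)^2-y_0^2$, and adding the variable $0$ multiplies it by $y(z/q)$. So (3.6) and (3.7) are the Lemma with $N=n$.

Let $m=1$ in case (a) and $m=2$ in case (b). The extreme coefficients of $w$ are $w_{\pm m}=(-i)^me^{\pm i\delta}$. By (4.1), $M_{ij}$ has degree at most $n+m-2i+j$, and its part of that degree is
$$2i(-i)^m\sin\big(\delta+(j-i+m)b\big)\,\sigma_{n+m-2i+j}.$$
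Relabel the rows and columns by $i'=n+m-1-i$ and $j'=n+m-2-j$. This part becomes
$$2i(-i)^m\sin b\;[k+i'-j']\,\sigma_{2i'-j'},\qquad m-1\le i',j'\le n+m-2,$$
with $k=\delta/b+m-1$. For $m=1$ the first row has the single entry $[k]$, and for $m=2$ the last row has the single entry $[k]\sigma_n$, apart from the common prefactor. Expanding along that row gives the stated top-degree parts, of degrees $n(n-1)/2$ and $n(n+1)/2$. Uniqueness in (a) follows from $\deg K_n>n(n-1)/2$ for $n\ge1$. ∎

For two Dirichlet conditions with parameters $\eta,\eta'$, the first cases are
$$Q_1=2\sin\delta,\qquad Q_2=4\sin\delta\,\Big(\sigma_1\sin\delta+2\sin b\,\sin\frac{\eta+\eta'}2\Big).$$

Part (a) allows a physical check. Takács [9] argued that a boundary field whose high-energy limit is the bulk field $e^{k\beta\phi}$ has weight $-k^2\beta^2/8\pi$. Here $k=2i(\phi_0'-\phi_0)/\beta$, so this rule gives $(\phi_0'-\phi_0)^2/2\pi$ at every coupling. That is the conformal weight of the operator changing the Dirichlet value of a free boson from $\phi_0$ to $\phi_0'$.

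### 4.2 The fields $\partial_x\phi$ and $(\partial_x\phi)^2$

For $n\ge1$ let $D_n=\Delta_{n-1}\big[\frac{i}{2\sin b}A(y(z/q))\big]$. By (4.1), the last row of this determinant is $(0,\dots,0,1)$ when $n\ge2$. Hence $D_1=D_2=1$ and, for $n\ge3$,
$$D_n=\frac12\det\Big([i-j]\,a_{2i-j}+[i+j]\,a_{2i+j}\Big)_{1\le i\le n-2,\ 0\le j\le n-3}.\tag{4.4}$$
For example, $D_3=\sigma_1$ and $D_4=\sigma_1(\sigma_2+4\sin^2b)$.

The $(i,j)$ entry has total degree at most $n-2i+j$ and is linear in each variable. So $\deg D_n\le(n-1)(n-2)/2$, and for $n\geq2$ the degree in each variable is at most $n-2$. With $y_\pm=y(q^{\pm1}z)$, the Lemma gives for $n\ge1$
$$D_{n+2}(-y,y,\dots)=P_nD_n,\qquad P_n=\frac{A(y_+)A(-y_-)-A(y_-)A(-y_+)}{2(y_+-y_-)},\tag{4.5}$$
$$D_{n+1}(0,\dots)=C_nD_n,\qquad C_n=\frac{A(2\sin b)-A(-2\sin b)}{4\sin b}.\tag{4.6}$$

**Theorem 2.** *Let $\alpha=\alpha'$ be a Dirichlet condition and put $\epsilon=2\sin(\pi E/2)$. For every $0<B<2$, the polynomials*
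$$Q_n^{(1)}=(2\sin b)^n\,D_n\sum_{l\ \rm odd}\epsilon^{n-l}\sigma_l,\qquad Q_n^{(2)}=(2\sin b)^n\,\sigma_1D_n\sum_{l\ \rm even}\epsilon^{n-l}\sigma_l,$$
*with $Q_0^{(1)}=Q_0^{(2)}=0$, are solutions of naive dimensions 1 and 2. Every solution of naive dimension at most 2 is a linear combination of the identity, $Q^{(1)}$, $\sigma_1Q^{(1)}$ and $Q^{(2)}$.*

*Proof.* Here $w=i(\epsilon-y(z))$. The factors in (3.6) and (3.7) are then $(2\sin b)^2(\epsilon^2-y^2)P_n$ and $2\sin b\,\epsilon\,C_n$. By (4.5) and (4.6), both sequences
$$(2\sin b)^nD_n\prod_j(\epsilon\pm y_j)$$
satisfy the recursions for $n\ge1$. Their half-difference is $Q^{(1)}$. Their half-sum times $\sigma_1$ is $Q^{(2)}$, and $\sigma_1$ is unchanged by both reductions.

For $n=0$ the recursions require $Q_1(0)=Q_2(-y,y)=0$. This holds because $Q_1$ and $Q_2$ are divisible by $\sigma_1$ in both cases. The naive dimensions follow from the bound on $\deg D_n$.

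If $\deg Q_n\le n(n-1)/2+2$, a multiple of $K_n$ can be added only for $n\le2$. This leaves one parameter at level 0, two at level 1 and one at level 2. The four listed solutions are independent, since $Q^{(2)}-\epsilon Q^{(1)}$ first appears at level 2, as $(2\sin b)^2K_2$. ∎

By the growth criterion of [6, 8], $Q^{(1)}$ describes $\partial_x\phi$ and $\sigma_1Q^{(1)}$ its time derivative. The solution $Q^{(2)}$ describes $(\partial_x\phi)^2$, up to mixing with the other three fields. The dependence of these polynomials on the boundary value lies entirely in the elementary sums over $l$. A similar product factor relates the two Lee–Yang boundaries in [11].

At $E=0$ only the term $l=n$ survives, and $\sigma_n$ cancels the poles at $y_i=0$. Refs. [6, 7] remove this factor and write the recursion as $\hat Q_{n+2}=-P_n\hat Q_n$. In the normalization of [7] our result is, for all $B$,
$$\hat Q_{2m+1}^{\,\partial_x\phi}=(-1)^mD_{2m+1},\qquad\hat Q_{2m}^{\,(\partial_x\phi)^2}=(-1)^m\sigma_1D_{2m}.\tag{4.7}$$
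At $B=2/3$, equations (4.5) and (4.6) are also the kinematical recursions of the Lee–Yang model in [11]. There (4.4) gives
$$D_5=\sigma_1\big[(\sigma_2+3)(\sigma_3+3\sigma_1)-\sigma_5\big],$$
in agreement with the determinant of that paper.

### 4.3 The self-dual point

At $B=1$ the bulk solutions of [3] separate even from odd symmetric polynomials, and [7] observed the same on the boundary. To explain this, introduce
$$U_n^e(u)=\sum_l\sigma_{2l}\,u^{\lfloor n/2\rfloor-l},\qquad U_n^o(u)=\sum_l\sigma_{2l+1}\,u^{\lfloor(n-1)/2\rfloor-l}.$$
For a polynomial $U$ of degree $m$, with leading coefficient $U_0$ and roots $u_s$, define
$$\mathcal H[U]=U_0^{\,m-1}\prod_{s<t}(4-u_s-u_t).$$
Directly from the definition,
$$\mathcal H[(u-v)U]=U(4-v)\,\mathcal H[U].\tag{4.8}$$
For $m\ge1$, Orlando's formula [16] expresses $\mathcal H$ as a Hurwitz determinant:
$$\mathcal H[U]=\det(e_{2i-j})_{i,j=1}^{m-1},\qquad\text{where}\quad U(2+x)=\sum_le_l\,x^{m-l}.\tag{4.9}$$
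In particular, $\mathcal H[U]$ is a homogeneous polynomial of degree $m-1$ in the coefficients of $U$.

Ref. [7] writes $\hat Q_{2m}^{(\partial_x\phi)^2}=Q_{2m}^eQ_{2m}^o$. The two factors are the minimal solutions of
$$Q^e_{2m+2}=(-1)^mU^e_{2m}(4-y^2)\,Q^e_{2m},\qquad Q^o_{2m+2}=-(-1)^mU^o_{2m}(4-y^2)\,Q^o_{2m},\tag{4.10}$$
where the left sides are evaluated at $(-y,y,y_1,\dots,y_{2m})$, and $Q_2^e=-1$, $Q_2^o=\sigma_1$.

With $\mu_l=\sum_{s\ge0}4^s\sigma_{l-2s}$, the conjecture of [7] states that for $m\ge2$
$$Q^e_{2m}=(-1)^{m+1}\mu_{2m-2}\,Q^e_{2m-2}+\sigma_{2m}R^e_{2m},\qquad Q^o_{2m}=(-1)^m\mu_{2m-3}\,Q^o_{2m-2}+\sigma_1^2\,\sigma_{2m-1}R^o_{2m}.\tag{4.11}$$
All terms are read as polynomials in the $\sigma_l$. The polynomials $R^{e}$ and $R^{o}$ were determined there up to $m=8$, with no general formula.

**Theorem 3.** *At $B=1$, for all $n\ge1$,*
$$D_n=\sigma_1\,\mathcal H[U_n^e]\,\mathcal H[U_n^o].\tag{4.12}$$
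*With $s^e_m=-(-1)^{m(m-1)/2}$ and $s^o_m=-(-1)^{m(m+1)/2}$, the two factors of [7] are*
$$Q^e_{2m}=s^e_m\,\mathcal H[U^e_{2m}],\qquad Q^o_{2m}=s^o_m\,\sigma_1^2\,\mathcal H[U^o_{2m}].\tag{4.13}$$
*The conjecture (4.11) holds for all $m\ge2$, with*
$$R^{e,o}_{2m}=s^{e,o}_m\;\frac{\mathcal H[U]-\mathcal H[U-U(0)]}{U(0)},\qquad U=U^{e,o}_{2m}.\tag{4.14}$$

*Proof.* At $B=1$ we have $y_-=-y_+$ and $y_+^2=4-y^2$. Hence
$$P_n=\frac{A(y_+)^2-A(-y_+)^2}{4y_+}=U_n^e(4-y^2)\,U_n^o(4-y^2).$$
Adding the variables $\pm y$ multiplies both $U^e$ and $U^o$ by $u-y^2$. By (4.8), the right side of (4.12) therefore satisfies (4.5).

Both sides of (4.12) equal 1 for $n=1,2$. By induction, their difference at level $n\ge3$ is divisible by $\prod_{i<j}(y_i+y_j)$, which has degree $n-1$ in each variable. Each side has degree at most $n-2$ in each variable, so the difference vanishes.

The same argument shows that (4.13) solves (4.10), and that no other solution has degree below $2m-1$ in each variable for all $m\ge2$. The product of the two factors is (4.7).

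Now treat the $\sigma_l$ as independent variables.

- At $\sigma_{2m}=0$ we have $U^e_{2m}=u\,U^e_{2m-2}$, and $U^e_{2m-2}(4)=\mu_{2m-2}$.
- At $\sigma_{2m-1}=0$ we have $U^o_{2m}=u\,U^o_{2m-2}$, and $U^o_{2m-2}(4)=\mu_{2m-3}$.

Equation (4.8) with $v=0$ shows that the first terms in (4.11) are the values of $Q^e_{2m}$ and $Q^o_{2m}$ at these points. Since $U^e_{2m}(0)=\sigma_{2m}$ and $U^o_{2m}(0)=\sigma_{2m-1}$, the remainders are given by (4.14). They are polynomials by (4.9). ∎

For degrees 3 and 4, (4.9) reads $e_1e_2-e_0e_3$ and $e_1e_2e_3-e_0e_3^2-e_1^2e_4$. This yields
$$R_6^e=-1,\qquad R_8^e=(\sigma_2+8)^2,\qquad R_8^o=\sigma_1,\qquad R_{10}^o=-(\sigma_3+8\sigma_1)^2,$$
as listed in [7].

The rule observed there for passing from $Q^e_{2m}$ to $Q^o_{2m+2}$ also follows. The substitution $\sigma_l\to\sigma_{l+1}$, including $\sigma_0=1\to\sigma_1$, turns $U^e_{2m}$ into $U^o_{2m+2}$, and $s^o_{m+1}=-s^e_m$.

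## 5 Solutions for other boundary fields

We return to arbitrary $B$, $\alpha$ and $\alpha'$. The formula below adapts the finite sums known in the bulk [17], combined with the symmetrization used for Schur $Q$-functions [18].

Let $\Lambda$ be a symmetric polynomial in $p$ variables, and put $z_j=e^{\theta_j}$. Define $Q_n^{p,\Lambda}=K_nJ_n^{p,\Lambda}$, where
$$J_n^{p,\Lambda}=\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=p}}\Lambda(y_I)\sum_{\substack{x_j=z_j^{\pm1}\\ j\notin I}}\ \prod_{j\notin I}\bigg[\frac{w(x_j)}{x_j^2-x_j^{-2}}\prod_{i\in I}\frac{y_i-y(qx_j)}{y_i-y_j}\bigg]\prod_{\substack{j<j'\\ j,j'\notin I}}\varphi(x_jx_{j'}).\tag{5.1}$$

**Theorem 4.** *Each $Q^{p,\Lambda}$ is a solution, and every solution has a unique expansion $\sum_{p\ge0}Q^{p,\Lambda_p}$. For two Dirichlet conditions, the solution has naive dimension at most $x$ exactly when $\deg\Lambda_p\le x-p$ for every nonzero $\Lambda_p$.*

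*Proof.* The sum (5.1) is invariant under permutations and inversions of the $z_j$. Multiplying $Q_n^{p,\Lambda}$ by the Weyl denominator $\prod_j(z_j-z_j^{-1})\prod_{i<j}(y_i-y_j)$ clears all denominators and gives an anti-invariant Laurent polynomial. Such a polynomial is divisible by the Weyl denominator. So $Q_n^{p,\Lambda}$ is a symmetric polynomial in the $y_j$.

For (3.6), let $z_1\to-z$ and $z_2=z$. The factor $y_1+y_2$ of $K_{n+2}$ kills all terms except those with $1,2\notin I$ and $(x_1,x_2)=(-1/z,z)$ or $(-z,1/z)$. In the first case the contributions are as follows.

- The product $(y_1+y_2)\varphi(x_1x_2)$ tends to $-i\sin b\,(z-z^{-1})$.
- The two one-particle factors, multiplied by $y_1y_2$, give $w(z)w(-1/z)/(z-z^{-1})^2$.
- Every other particle gives $(y_j+y(z/q))(y_j-y(qz))$. For $j\in I$ this is immediate. For $j\notin I$ it follows from (3.5) and $\varphi(-1/x)=\varphi(x)$.

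The product is $-i\sin b\,G(z)G(-1/z)/(z-z^{-1})$, whatever the remaining summation variables are. The second case is obtained by $z\to1/z$, and the two add up to (3.6).

For (3.7), let $z_1\to i$. Only terms with $1\notin I$ and $x_1=\pm i$ survive. The first particle gives $\pm w(\pm i)/2i$, and every other particle gives $y_j\pm2\sin b$. This is (3.7).

Finally, $Q^{p,\Lambda}_n=0$ for $n<p$, and $Q_p^{p,\Lambda}=K_p\Lambda$. The first nonzero term of any solution has the form $K_p\Lambda$, so successive subtraction gives the unique expansion. For two Dirichlet conditions, scaling all $z_j$ in (5.1) shows that
$$\deg Q_n^{p,\Lambda}\le n(n-1)/2+p+\deg\Lambda,$$
with equality at $n=p$. Applying this at each subtraction proves the last statement. ∎

The Dirichlet-changing solutions are thus counted by
$$\sum_{p\ge0}\frac{t^p}{(1-t)\cdots(1-t^p)}=\prod_{l\ge1}\frac1{1-t^l}.$$
This is the character of one free boson module, as in the counting of [8] for a fixed boundary.

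Exponential fields are recognized by their cluster property [9], and (5.1) gives them for any exponent.

**Corollary.** *Put $\rho_l=w_2q^l-w_{-2}q^{-l}$. For every $\rho\in\mathbb C$,*
$$Q_n=\sum_{p=0}^n(\rho-\rho_0)\cdots(\rho-\rho_{p-1})\;Q_n^{p,1}\tag{5.2}$$
*is the unique solution with $Q_0=1$ and $Q_n/K_n\to\rho\,Q_{n-1}/K_{n-1}$ as $y_n\to\infty$.*

*Proof.* In this limit, the terms of (5.1) with $n\in I$ tend to $J^{p-1,1}_{n-1}$, and the others tend to $\rho_pJ^{p,1}_{n-1}$. The coefficients in (5.2) combine these into the factor $\rho$. Two such solutions would first differ by $K_n\Lambda$, with $\Lambda\to0$ as $y_n\to\infty$. Hence $\Lambda=0$. ∎

For two general conditions, $\rho=-2i\sin kb$ gives the clustering of (1.1) with exponent $k$.

For one Dirichlet and one general condition, $\rho=0$ gives a solution of naive dimension zero. Indeed, by induction the recursions force every homogeneous part of $Q_n$ of degree above $n^2/2$ to be divisible by $K_n$. Such a part must vanish, because $Q_n$ has degree less than $n$ in each variable.

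## 6 Conclusions and outlook

The two kinematical recursions of the boundary sinh-Gordon model express the block triangularity of a single linear map. This gives determinant solutions for every particle number, coupling and pair of integrable boundary conditions. For a Dirichlet boundary it gives $\partial_x\phi$ and $(\partial_x\phi)^2$ in closed form. The conjecture of [7] follows at $B=1$ and $E=0$, together with a formula for its undetermined polynomials.

Our theorems concern solutions of the bootstrap equations. Their identification with particular fields rests, as in [6–9], on growth and clustering. We have not studied convergence of the spectral sums.

Two questions seem natural. First, for general boundaries the determinant gives one value of the exponent $k$, while arbitrary $k$ requires the sum (5.2). We do not know whether that sum is a determinant or a Pfaffian. Second, Theorem 1(a) supplies the vacuum-to-$n$-particle overlaps for a sudden change of the Dirichlet value, so the quench calculations of [14] can now be attempted in the sinh-Gordon model.

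## Appendix A. The function $r_0$

The minimal form factor of $R_0$ is [6]
$$r_0(\theta)=\mathcal N\sinh\theta\,\exp\bigg\{2\int_0^\infty\frac{dt}t\,\frac{\sinh\frac t2+\sinh\frac{tB}4+\sinh\frac{t(2-B)}4}{\sinh^2t}\Big(1-\cosh\frac t2\,\cos\frac{t(i\pi-2\theta)}{2\pi}\Big)\bigg\}.$$
It satisfies $r_0(\theta)=R_0(\theta)r_0(-\theta)=r_0(i\pi-\theta)$. In $0\le\operatorname{Im}\theta\le\pi$ it is holomorphic, has only the simple zeros at $0$ and $i\pi$, and grows like $e^{2|\operatorname{Re}\theta|}$.

Consider
$$X(\theta)=r_0(\theta)r_0(\theta+i\pi)f(2\theta+i\pi)=r_0(\theta)r_0(-\theta)f(2\theta+i\pi)=\frac{r_0(\theta)^2f(2\theta+i\pi)}{R_0(\theta)}.$$
The second form shows that $X$ is even. The third form and the crossing relation $R_0(\theta)=S(2\theta)R_0(i\pi-\theta)$ give $X(i\pi-\theta)=X(\theta)$.

The third form is holomorphic for $0\le\operatorname{Im}\theta\le\pi/2$, vanishes at $0$ and $i\pi/2$, and grows like $e^{4|\operatorname{Re}\theta|}$. So $X$ is a quadratic polynomial in $\cosh2\theta$ with roots $\pm1$, that is, a nonzero multiple of $\sinh^22\theta$. The first equation in (3.3) then fixes $\mathcal N^2$.

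At $\theta=i\pi/2+\varepsilon$, equation (3.2) gives $f(2\theta+i\pi)f(i\pi)\simeq2i\varepsilon/\sin b$, while $R_0\simeq ig_0^2/2\varepsilon$. Comparing the terms of order $\varepsilon^2$ yields $r_0(i\pi/2)^2=-4g_0^2$. The second equation in (3.3) fixes the sign of $\mathcal N$.
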